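\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\la{\lambda}
\def\Bop{{\mathbb B}}
\def\Cop{{\mathbb C}}
\def\Dop{{\mathbb D}}
\def\Hop{{\mathbb H}}
\def\Lop{{\mathbb L}}
\def\Pop{{\mathbb P}}
\def\Sop{{\mathbb S}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\Ht{{\tilde H}}
\def\Des{{\rm Des}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\title[A compositional formula for super nabla]
{A compositional formula for the super nabla operator
and the failure of Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand $\nabla_*e_n$, where $\nabla_*$ is the super nabla operator of
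Bergeron, Haglund, Iraci and Romero, as a sum over compositions. Each term is a
ribbon Schur function times a $q,t$-analogue of the Hall--Littlewood function
$B_\alpha$ of Haglund, Morse and Zabrocki. We then
disprove the conjecture that $\nabla_*e_n$ is
Schur positive. The coefficient of $s_\la[Y]$ in $\nabla_*e_n$ fails to be Schur
positive for every partition $\la$ containing $(4,4,4)$, and hence for almost all
$\la$. For $k\ge2$ and $n\ge6$, the function $\nabla_*^ke_n$ is not even monomial
positive. On the positive side, the formula proves the $e$-positivity conjecture
of Iraci and Romero at each fixed value of $t$ between $0$ and $1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about positivity for operators that are diagonal in the basis of
modified Macdonald polynomials $\Ht_\mu[X;q,t]$. The model is the operator
$\nabla$ of \cite{BGHT99}. By \cite{Hai02}, the function $\nabla e_n$ is the
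bigraded character of the diagonal harmonics, so its Schur coefficients lie in
$\NN[q,t]$. Bergeron, Haglund, Iraci and Romero \cite{BHIR} introduced an
operator from which $\nabla$ and its relatives can be recovered. Their
\emph{super nabla operator} uses a second alphabet $Y$ and is defined by
\[
\nabla_*\Ht_\mu[X;q,t]=\Ht_\mu[X;q,t]\,\Ht_\mu[Y;q,t].
\]

The basic positivity conjecture for this operator \cite{BHIR} is that
$\nabla_*e_n$ is Schur positive in both alphabets. There was good evidence for
it. The coefficient of $s_{1^n}[Y]$ is $\nabla e_n$. The coefficient of a hook
Schur function in $Y$ is one of the functions $\Delta'_{e_k}e_n$, and these are
Schur positive as a consequence of the Delta theorem \cite{DM22,BHMPS23}. At
$t=1$, Iraci and Romero \cite{IR24} showed that the coefficient of every
$s_\la[Y]$ is $e$-positive. Several neighbouring conjectures have also been
confirmed recently, including the Theta conjecture \cite{BGLQZ26} and the
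conjectures of \cite{BGHT99} on monomial and Hall--Littlewood functions
\cite{QZ26,GKQZ26}.

Much of that progress uses an idea of Haglund, Morse and Zabrocki \cite{HMZ12}.
They worked with Hall--Littlewood functions $B_\alpha$ and $C_\alpha$ indexed by
compositions rather than partitions, built one part at a time by operators
$\Bop_m$ and $\Cop_m$. They showed that $e_n=\sum_\alpha C_\alpha$, and predicted
that $\nabla C_\alpha$ enumerates the labelled Dyck paths whose touch points are
given by $\alpha$. This was proved in \cite{CM18}. There is also an expansion over compositions for
$\nabla_*$. We deform $B_\alpha$ to a function $D_\alpha$ that is symmetric in
$q$ and $t$, and prove in Theorem~\ref{thm:formula} that
\[
\nabla_*e_n=\sum_{\alpha\models n}D_\alpha[X;q,t]\,r_\alpha[Y],
\]
where $r_\alpha$ is a ribbon Schur function.

At $t=0$ the whole sum is controlled by the single operator $\Bop_0$, which
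is diagonal in the Macdonald basis there. This leads to
our main result: \emph{the Schur positivity conjecture is false.} For instance,
\begin{equation}\label{eq:444}
\left\langle\nabla_*e_{12},\ s_{(4,4,4)}[X]\,s_{(4,4,4)}[Y]\right\rangle
=-q-t+(\text{terms of higher degree}).
\end{equation}
The failure is typical. Theorem~\ref{thm:main} exhibits a negative term in the
coefficient of $s_\la[Y]$ whenever $\la_3\ge4$. In \cite{BHIR} the iterates
$\nabla_*^ke_n$ are expressed at $t=1$ as sums over multi-labelled Dyck paths,
which raises the problem of finding a second statistic on these paths.
Theorem~\ref{thm:more} shows that there is no such statistic when $k\ge2$ and
$n\ge6$.

Some of our tools are known in other forms. Up to conventions, $D_\alpha$ is the
result of applying one of Negu\c t's operators \cite{Neg14} to $1$; see
\cite{DIIP26} for recent work on these operators. The operator $\Lop$ of
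Section~\ref{sec:family} is a version of the Lax operator of Nazarov and Sklyanin
\cite{NS15} and of the operator $z_1$ of \cite{CM18,CGM20}. Its eigenbasis is
modelled on the fixed point basis in \cite{CGM20}. We give direct proofs of the
properties we need. For hook shapes in $Y$, an expansion in Negu\c t's operators
appears in \cite{BHMPS23}. At $q=t=0$ our formula becomes the rule of Egge, Loehr
and Warrington \cite{ELW10} for passing from quasisymmetric to Schur expansions.

\section{Definitions and notation}

\subsection{Combinatorics}

We write $\alpha\models n$ when $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ is a
composition of $n$. Its length is $\ell(\alpha)=\ell$, and $\Des(\alpha)$ is the
set of sums $\alpha_1+\cdots+\alpha_i$ with $1\le i<\ell$. We write
$\alpha\le\beta$ if $\Des(\beta)\subseteq\Des(\alpha)$.

A partition $\mu\vdash n$ is identified with its set of cells $(i,j)$, where
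$1\le j\le\mu_i$. Its conjugate is $\mu'$. The weight of a cell $c=(i,j)$ is
$\chi_c=q^{j-1}t^{i-1}$, and $a(c)$, $l(c)$ are its arm and leg. Put
$M=(1-q)(1-t)$ and
\[
b_\mu=\sum_{c\in\mu}\chi_c,\qquad
\Pi_\mu=\prod_{c\in\mu,\ c\ne(1,1)}(1-\chi_c),\qquad
w_\mu=\prod_{c\in\mu}(q^{a(c)}-t^{l(c)+1})(t^{l(c)}-q^{a(c)+1}).
\]
As usual, $(x;q)_k=\prod_{0\le i<k}(1-xq^i)$, where $k=\infty$ is allowed.

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions in $X$ over $\QQ(q,t)$. We use
the bases and the Hall scalar product of \cite{Mac95} and the plethystic notation
of \cite{HMZ12}. Thus $p_r[\epsilon X]=(-1)^rp_r[X]$, $\Omega=\sum_mh_m$, and
$f^\perp$ is the adjoint of multiplication by $f$. All operators act on the
alphabet $X$, and symmetric functions in other alphabets are treated as scalars.
The ribbon Schur functions \cite[Chapter 7]{Sta99} are
\begin{equation}\label{eq:ribbon}
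r_\alpha=\sum_{\beta\ge\alpha}(-1)^{\ell(\alpha)-\ell(\beta)}h_\beta
=\sum_{T:\ \Des(T)=\Des(\alpha)}s_{{\rm shape}(T)},
\end{equation}
where $T$ runs over standard tableaux of size $|\alpha|$.

The operators of Bernstein and of Jing are given by
\[
\Sop_mF=F\Big[X-\frac1z\Big]\Omega[zX]\Big|_{z^m},\qquad
\Hop_mF=F\Big[X-\frac{1-q}z\Big]\Omega[zX]\Big|_{z^m}.
\]
Since $F[X+q/z]=\sum_r(q/z)^rh_r^\perp F$, we have
\begin{equation}\label{eq:HS}
\Hop_m=\sum_{r\ge0}q^r\,\Sop_{m+r}\,h_r^\perp .
\end{equation}
For a partition $\rho$, the function $\Sop_rs_\rho$ is the Jacobi--Trudi
determinant of the sequence $(r,\rho_1,\rho_2,\ldots)$. Reordering its rows gives
\begin{equation}\label{eq:straighten}
\Sop_rs_\rho=(-1)^{i-1}s_\sigma,\qquad
\sigma=(\rho_1-1,\ldots,\rho_{i-1}-1,\ r+i-1,\ \rho_i,\rho_{i+1},\ldots),
\end{equation}
if $\sigma$ is a partition for some (necessarily unique) $i\ge1$. Otherwise
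$\Sop_rs_\rho=0$. Following \cite{HMZ12}, we set $\Bop_m=\omega\Hop_m\omega$ and
$B_\alpha[X;q]=\Bop_{\alpha_\ell}\cdots\Bop_{\alpha_1}(1)$.

We need the following standard facts about $\Ht_\mu=\Ht_\mu[X;q,t]$; see
\cite{GH96,GHT99,Hag08}. For $n\ge1$,
\begin{gather}
e_n\Big[\frac{XY}M\Big]=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu},
\label{eq:cauchy}\\
e_n=\sum_{\mu\vdash n}\frac{Mb_\mu\Pi_\mu}{w_\mu}\Ht_\mu,\qquad
\omega p_n=(1-q^n)(1-t^n)\sum_{\mu\vdash n}\frac{\Pi_\mu}{w_\mu}\Ht_\mu .
\label{eq:en}
\end{gather}
The operator $\Dop_0F=F[X+M/z]\,\Omega[-zX]\big|_{z^0}$ satisfies
\begin{equation}\label{eq:D0}
\Dop_0\Ht_\mu=(1-Mb_\mu)\Ht_\mu .
\end{equation}
The coefficients of $m_{(n)}$ and $m_{(n-1,1)}$ in $\Ht_\mu$ are $1$ and $b_\mu$.
By the Pieri rule \cite[VI.6]{Mac95}, the coefficient of $\Ht_\nu$ in
$e_1\Ht_\mu$ is nonzero whenever $\nu$ is obtained from $\mu$ by adding one cell.
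We denote this relation by $\mu\to\nu$. Finally, $\Delta_f$ is the operator with
$\Delta_f\Ht_\mu=f[b_\mu]\Ht_\mu$.

By \eqref{eq:en}, the function that we study is
\begin{equation}\label{eq:super}
\nabla_*e_n=\sum_{\mu\vdash n}\frac{Mb_\mu\Pi_\mu}{w_\mu}\Ht_\mu[X]\Ht_\mu[Y].
\end{equation}
In the iterate $\nabla_*^ke_n$, the factor $\Ht_\mu[Y]$ is replaced by
$\Ht_\mu[Y_1]\cdots\Ht_\mu[Y_k]$.

\section{A family of symmetric functions indexed by compositions}
\label{sec:family}

We work in $V=\Lambda[y]$, where the variable $y$ records the size of the part
that is being created. Give $y$ degree one, and let $V_n$ be the homogeneous
component of degree $n$. Define an algebra map $\iota:\Lambda\to V$ and a
$\Lambda$-linear map $\pi:V\to\Lambda$ by
\[
\iota F=F[X+\epsilon My],\qquad \pi(y^aF)=e_aF\qquad(F\in\Lambda).
\]
Then $\Dop_0=\pi\iota$, and $\pi y^m\iota$ specializes to $\Bop_m$ at $t=0$. With
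$E(s)=\sum_ae_as^a$ we have
\begin{equation}\label{eq:zeta}
\iota E(s)=\zeta(ys)E(s),\qquad
\zeta(x)=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}=1-\frac{Mx}{(1-qx)(1-tx)}.
\end{equation}
The operator that closes one part and opens the next is
\begin{equation}\label{eq:Ldef}
\Lop(y^aF)=\sum_{j=0}^a(qty)^j\,\iota(e_{a-j}F).
\end{equation}
Equivalently, $\Lop F=\iota F$ for $F\in\Lambda$, and
\begin{equation}\label{eq:Ly}
\Lop y=qt\,y\Lop+\iota\pi y
\end{equation}
as operators on $V$. For a composition $\alpha$ of length $\ell$, define
\[
D_\alpha[X;q,t]=\pi\,y^{\alpha_\ell}\Lop\,y^{\alpha_{\ell-1}}\Lop\cdots
y^{\alpha_1}\Lop\,(1).
\]
The Schur coefficients of $D_\alpha$ lie in $\ZZ[q,t]$ and are symmetric in $q$
and $t$. At $t=0$ we have $\Lop=\iota\pi$, so $D_\alpha[X;q,0]=B_\alpha[X;q]$.

\begin{remark}
Writing $[k]=(q^k-t^k)/(q-t)$, the functions of degree $3$ are
\[
\begin{bmatrix}D_{(3)}\\D_{(1,2)}\\D_{(2,1)}\\D_{(1,1,1)}\end{bmatrix}
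=\begin{bmatrix}
1&0&0\\ {[2]}&1&0\\ {[3]}&[2]&0\\ {[4]}+qt&[3]+[2]&1
\end{bmatrix}
\begin{bmatrix}s_{(1,1,1)}\\s_{(2,1)}\\s_{(3)}\end{bmatrix}.
\]
\end{remark}

To relate these functions to Macdonald polynomials, we extend $\Dop_0$ to an
operator on $V$ by setting
\[
\Dop(y^aF)=y^a\,\Dop_0F+(\iota e_a-e_a)\,\iota F .
\]

\begin{prop}\label{prop:comm}
We have
\[
\pi\Dop=\Dop_0\pi,\qquad \Dop\iota=\iota\Dop_0,\qquad
\Dop y=y(\Dop-M\Lop),\qquad \Dop\Lop=\Lop\Dop .
\]
\end{prop}

\begin{proof}
Since $\pi$ is $\Lambda$-linear and $\pi\iota=\Dop_0$,
\[
\pi\Dop(y^aF)=e_a\Dop_0F+\Dop_0(e_aF)-e_a\Dop_0F=\Dop_0\pi(y^aF).
\]

For the second relation, write $F[X+\epsilon M(y+y')]=\sum F_{ab}\,y^ay'^b$ and
$F_a=F_{a0}$. Then $\iota F=\sum_ay^aF_a$ and $\iota F_a=\sum_by^bF_{ab}$, so
\[
\Dop\iota F=\sum_{a,b}y^ae_bF_{ab}+\iota\Big(\sum_ae_aF_a\Big)
-\sum_{a,b}e_ay^bF_{ab}.
\]
The outer sums cancel because $F_{ab}=F_{ba}$, and the middle term is
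$\iota\Dop_0F$.

For the third relation, the definitions and \eqref{eq:zeta} give
\[
(\Dop y-y\Dop)\frac F{1-ys}=\frac{1-ys}s\,(\zeta(ys)-1)\,E(s)\,\iota F,\qquad
\Lop\frac F{1-ys}=\frac{\zeta(ys)}{1-qtys}\,E(s)\,\iota F .
\]
By the two expressions for $\zeta$ in \eqref{eq:zeta}, the first series is $-My$
times the second.

Finally, put $R=\Dop\Lop-\Lop\Dop$. The second relation says that $R$ vanishes on
$\Lambda$. The first two relations show that $\Dop$ commutes with $\iota\pi$.
Taking the commutator of $\Dop$ with \eqref{eq:Ly} therefore gives
\[
Ry-M\Lop y\Lop=qt\,yR-M(qt\,y\Lop+\iota\pi y)\Lop .
\]
By \eqref{eq:Ly} this says $Ry=qt\,yR$. Hence $R$ vanishes on every $y^a\Lambda$.
\end{proof}

For $\mu\vdash n$, let $V_\mu\subseteq V_n$ be the eigenspace of $\Dop$ with
eigenvalue $1-Mb_\mu$. It contains $\Ht_\mu$ and is stable under $\Lop$. The
$b_\mu$ are distinct, so the sum of the spaces $V_\mu$ is direct and $\pi V_\mu$
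is spanned by $\Ht_\mu$.

\begin{prop}\label{prop:basis}
The space $V_n$ has a basis of vectors $v_{\mu\nu}\in V_\mu$, indexed by the
pairs $\mu\to\nu$ with $\mu\vdash n$, such that
\[
\Lop v_{\mu\nu}=\chi_{\nu/\mu}\,v_{\mu\nu}\qquad\text{and}\qquad
y\,v_{\mu\nu}\in V_\nu .
\]
\end{prop}

\begin{proof}
Fix $\mu\to\nu$. For $v\in V_\mu$, let $\phi(v)$ be the coefficient of $\Ht_\nu$
in $\pi(yv)$. Since $\pi(y\Ht_\mu)=e_1\Ht_\mu$, the functional $\phi$ is not
zero. Proposition~\ref{prop:comm} gives $\Dop_0\pi y=\pi y(\Dop-M\Lop)$, and so
\[
(1-Mb_\nu)\,\phi=(1-Mb_\mu)\,\phi-M\,\phi\circ\Lop .
\]
Thus $b_\nu-b_\mu=\chi_{\nu/\mu}$ is an eigenvalue of $\Lop$ on $V_\mu$. Let
$v_{\mu\nu}$ be a corresponding eigenvector.

These vectors have distinct pairs of eigenvalues for $\Dop$ and $\Lop$, so they
are linearly independent. Their number is the number of ways to choose
$\nu\vdash n+1$ and one of its distinct part sizes. Removing that part shows that
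this is the number of partitions of size at most $n$, which is $\dim V_n$. Lastly,
\[
\Dop y\,v_{\mu\nu}=y(\Dop-M\Lop)v_{\mu\nu}=(1-Mb_\nu)\,y\,v_{\mu\nu}.\qedhere
\]
\end{proof}

Define an operator $\Pop$ on $V$ by $\Pop v_{\mu\nu}=\Pi_\nu v_{\mu\nu}$. Note
that $\Pop(1)=1$.

\begin{cor}\label{cor:P}
We have $\Pop y=(1-\Lop)\,y\,\Pop$. If $n\ge1$, then $1-\Lop$ is invertible on
$V_n$, and $\pi\Pop\Ht_\mu=Mb_\mu\Pi_\mu\Ht_\mu$ for every $\mu\vdash n$.
\end{cor}

\begin{proof}
If $\mu$ is not empty and $\mu\to\nu$, then $\chi_{\nu/\mu}\ne1$ and
$\Pi_\nu=\Pi_\mu(1-\chi_{\nu/\mu})$. So on $V_\mu$ the operator $1-\Lop$ is
invertible and $\Pop=\Pi_\mu(1-\Lop)$. In particular
$\pi\Pop\Ht_\mu=\Pi_\mu(1-\Dop_0)\Ht_\mu=Mb_\mu\Pi_\mu\Ht_\mu$. For an arbitrary
pair $\mu\to\nu$ we have $yv_{\mu\nu}\in V_\nu$, and hence
$\Pop yv_{\mu\nu}=\Pi_\nu(1-\Lop)yv_{\mu\nu}=(1-\Lop)y\Pop v_{\mu\nu}$.
\end{proof}

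\section{The super nabla operator applied to $e_n$}

Define $G_\la=G_\la[X;q,t]$ by
\[
\nabla_*e_n=\sum_{\la\vdash n}(\omega G_\la)[X]\,s_\la[Y].
\]
In the notation of \cite{IR24}, $\omega G_\la$ is $\Xi s_{\la'}$. The conjecture
described in the introduction reads as follows.

\begin{conj}[\cite{BHIR}]\label{conj:BHIR}
For all partitions $\la,\mu$ of $n$, we have
$\langle G_\la,s_\mu\rangle\in\NN[q,t]$.
\end{conj}

We disprove it in the next section. First we prove the expansion in compositions
and the weaker positivity that follows from it.

\begin{thrm}\label{thm:formula}
For $n\ge1$,
\[
\nabla_*e_n=\sum_{\alpha\models n}D_\alpha[X;q,t]\,r_\alpha[Y].
\]
Equivalently, $\omega G_\la=\sum_TD_{\alpha(T)}$, where $T$ runs over the
standard tableaux of shape $\la$ and $\alpha(T)$ is the composition with the same
descent set as $T$.
\end{thrm}

\begin{proof}
Let $K_n=e_n[XY/M]$ and $g_n=\Pop K_n$. Then $g_0=1$. By \eqref{eq:cauchy},
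\eqref{eq:super} and Corollary~\ref{cor:P}, we have $\pi g_n=\nabla_*e_n$ for
$n\ge1$. Now
\[
\Lop K_n=e_n\Big[\frac{XY}M+\epsilon yY\Big]=\sum_{r=0}^n(-y)^re_r[Y]\,K_{n-r}.
\]
Inverting this relation gives $K_n=\sum_{m=0}^nh_m[Y]\,y^m\Lop K_{n-m}$. We move
the term $m=0$ to the left and apply $\Pop$, which commutes with $\Lop$. By
Corollary~\ref{cor:P}, the result is
\[
(1-\Lop)g_n=\sum_{m=1}^nh_m[Y]\,\big((1-\Lop)y\big)^m\,\Lop\,g_{n-m}.
\]
For $n\ge1$ the leftmost factor $1-\Lop$ can be cancelled. The remaining operator
in the $m$th term is
\[
y\big((1-\Lop)y\big)^{m-1}\Lop
=\sum_{\gamma\models m}(-1)^{\ell(\gamma)-1}\,
y^{\gamma_{\ell(\gamma)}}\Lop\cdots y^{\gamma_1}\Lop .
\]
Iterating the recursion down to $g_0$, we obtain
\[
\pi g_n=\sum_{\beta\models n}h_\beta[Y]\sum_{\alpha\le\beta}
(-1)^{\ell(\alpha)-\ell(\beta)}D_\alpha .
\]
Both statements now follow from \eqref{eq:ribbon}.
\end{proof}

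Iraci and Romero \cite{IR24} proved that $\Delta_{m_\gamma}\omega G_\la$ is
$e$-positive at $t=1$. They conjectured an $e$-positivity property for general
$t$, after the substitution $q=1+u$.

\begin{cor}\label{cor:epos}
For all partitions $\gamma$ and $\la$, the coefficients of
$\Delta_{m_\gamma}\omega G_\la$ in the elementary basis lie in $\NN[q,t,-M]$. In
particular, for each real number $t\in[0,1]$ they are polynomials in $u=q-1$ with
nonnegative coefficients.
\end{cor}

\begin{proof}
For $d\in\NN^n$, let $W(d)=\pi\,y\Lop^{d_n}\cdots y\Lop^{d_1}(1)$. Every
$D_\alpha$ has this form. Expand in the basis of Proposition~\ref{prop:basis}
before each power of $\Lop$ is applied. This gives
\[
W(d)=\sum_T\chi_1^{d_1}\cdots\chi_n^{d_n}\,c_T\,\Ht_{{\rm shape}(T)},
\]
where $T$ runs over standard tableaux of size $n$, $\chi_i$ is the weight of the
cell of $T$ containing $i$, and $c_T$ does not depend on $d$. Hence
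$\Delta_{m_\gamma}W(d)=\sum_{d'}W(d+d')$, where $d'$ runs over the distinct
rearrangements of $\gamma$ in $\NN^n$.

By \eqref{eq:zeta} and \eqref{eq:Ldef}, the operators $y$, $\Lop$ and $\pi$
preserve the $\NN[q,t,-M]$-span of the elements $y^ae_\mu$. So every $W(d)$ lies
in this span, and Theorem~\ref{thm:formula} gives the first claim. The second
follows because $-M=u(1-t)$.
\end{proof}

\section{Negative coefficients}

Corollary~\ref{cor:epos} shows that the Schur coefficients of $G_\la$ take
nonnegative values when $0\le t\le1\le q$. We now study them near $q=t=0$.

At $t=0$ the operator $\Dop_0$ becomes $\Bop_0$, and its eigenvalue on $\Ht_\mu$
becomes $q^{\mu_1}$. In the language of \cite{HMZ12}, this is the relation
$\Bop_0\Cop_m=q\,\Cop_m\Bop_0$ for $m\ge1$, which gives
$\Bop_0C_\alpha=q^{\ell(\alpha)}C_\alpha$. The next proposition rests on the fact
that, at $t=0$, the sums \eqref{eq:cauchy} and \eqref{eq:super} differ only by a
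function of the eigenvalue $q^{\mu_1}$.

\begin{prop}\label{prop:series}
For $\la\vdash n$ with $n\ge1$, we have the identity of power series in $q$
\begin{equation}\label{eq:series}
G_\la[X;q,0]=(q;q)_\infty\sum_{k\ge0}\frac{q^k}{(q;q)_k}\,
\Hop_0^{\,k}\,s_\la\Big[\frac X{1-q}\Big].
\end{equation}
\end{prop}

\begin{proof}
Set $t=0$ throughout; no $w_\mu$ vanishes there. The matrix of $\Bop_0$ in the
Schur basis has entries in $\ZZ[q]$, so the series
$A=(q;q)_\infty\sum_kq^k\Bop_0^k/(q;q)_k$ converges $q$-adically in each degree.
By Euler's identity $\sum_kx^k/(q;q)_k=1/(x;q)_\infty$, its eigenvalue on
$\Ht_\mu$ is
\[
\frac{(q;q)_\infty}{(q^{\mu_1+1};q)_\infty}=(q;q)_{\mu_1}.
\]
This equals $Mb_\mu\Pi_\mu$, because $Mb_\mu=1-q^{\mu_1}$ and
$\Pi_\mu=(q;q)_{\mu_1-1}$. Comparing \eqref{eq:cauchy} with \eqref{eq:super}
gives $\nabla_*e_n=A\,e_n[XY/(1-q)]$. Now take the coefficient of $s_\la[Y]$ and
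apply $\omega$.
\end{proof}

Since $X/(1-q)=X+qX/(1-q)$, the addition formula for Schur functions gives
\begin{equation}\label{eq:addition}
s_\la\Big[\frac X{1-q}\Big]=\sum_{\eta\subseteq\la}q^{|\la/\eta|}\,
s_\eta[X]\,s_{\la/\eta}\Big[\frac X{1-q}\Big].
\end{equation}

\begin{cor}\label{cor:first}
Modulo terms of degree at least $2$ in $q$ and $t$,
\[
G_\la\equiv s_\la+(q+t)\,(e_1e_1^\perp-1+\Sop_0)\,s_\la .
\]
\end{cor}

\begin{proof}
At $t=0$ this follows by reducing \eqref{eq:series} modulo $q^2$, using
\eqref{eq:HS} and \eqref{eq:addition}. By Theorem~\ref{thm:formula}, $G_\la$ is
polynomial and symmetric in $q$ and $t$, which determines the coefficient of $t$.
\end{proof}

By \eqref{eq:straighten} we have $\Sop_0s_{(4,4,4)}=-s_{(3,3,3,3)}$. The operator
$e_1e_1^\perp$ moves only one cell, so it cannot cancel this term. This proves
\eqref{eq:444}, and Conjecture~\ref{conj:BHIR} is false.

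\begin{remark}
Our two formulas can be compared on $\la=(3,3)$. The five standard tableaux give
the compositions $(3,3)$, $(2,2,2)$, $(2,3,1)$, $(1,3,2)$, $(1,2,2,1)$, a list
that is closed under reversal. By \eqref{eq:HS}, the corresponding functions
$\Hop_{\alpha_1}\cdots\Hop_{\alpha_\ell}(1)$ are, modulo $q^2$,
\[
s_{33}+qs_{42},\qquad s_{222}+qs_{321},\qquad qs_{321},\qquad
-s_{222}+q(s_{222}-s_{321}),\qquad0 .
\]
Their sum is $s_{33}+q(s_{42}+s_{321}+s_{222})$, in agreement with
Corollary~\ref{cor:first}. Here $\Sop_0s_{33}=s_{222}$ has a positive sign,
because the new row passes an even number of rows.
\end{remark}

To treat a general partition we need two estimates on the order in $q$.

\begin{lem}\label{lem:order}
Let $\la,\rho\vdash n$ and $\eta=\la\cap\rho$. Then
$\langle s_\la[X/(1-q)],s_\rho\rangle$ lies in $q^{|\la/\eta|}\ZZ[[q]]$, and its
coefficient of $q^{|\la/\eta|}$ is $\langle s_{\la/\eta},s_{\rho/\eta}\rangle$.
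\end{lem}

\begin{proof}
A term of \eqref{eq:addition} contributes only if its index is contained in
$\rho$. The unique largest such index is $\la\cap\rho$.
\end{proof}

For $d\ge1$, let $N_d(\rho)$ be the number of cells $(i,j)$ of $\rho$ with $i>d$
and $j>d$.

\begin{lem}\label{lem:filtration}
Fix $d\ge1$ and $m\ge0$. Let $U$ be the $\ZZ[[q]]$-span of the elements
$q^js_\rho$ with $j\ge0$ and $j+N_d(\rho)\ge m$. Then $\Hop_0U\subseteq U$.
\end{lem}

\begin{proof}
The operator $h_r^\perp$ removes $r$ cells, so $q^rh_r^\perp$ preserves $U$. By
\eqref{eq:HS}, it remains to show that $N_d(\sigma)\ge N_d(\rho)$ in
\eqref{eq:straighten} whenever $r\ge0$.

If $i\le d$, then $\sigma_j=\rho_{j-1}\ge\rho_j$ for all $j>d$, and the
inequality follows. Suppose $i>d$. Rows $d+1,\ldots,i-1$ lose at most $i-1-d$ of
the counted cells in total. The new row contains $r+i-1-d$ counted cells, and the
later rows are only shifted down. So the count does not decrease.
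\end{proof}

Now suppose that $\la_3\ge4$. We associate a partition $\mu$ to $\la$ in four
steps.
\begin{enumerate}
\item Let $d$ be the largest odd number with $\la_d\ge d+1$. Then $d\ge3$ and
$\la_{d+2}\le d+2$.
\item Delete from $\la$ the cells $(i,j)$ with $i,j>d$, and call the remaining
partition $\nu$. The deleted cells form a translate of a partition $\beta$ with
$\beta_2\le2$.
\item Form $\kappa$ from $\nu$ by adding $\beta_1$ to the first part and
inserting $\beta_2,\beta_3,\ldots$ as new parts. Then $\kappa_j=\la_j$ for
$2\le j\le d$, and $\kappa_j\le d$ for $j>d$.
\item Put
$\mu=(\kappa_1-1,\ldots,\kappa_d-1,\ d,\ \kappa_{d+1},\kappa_{d+2},\ldots)$.
\end{enumerate}
For example, $\la=(6,5,5,5,4,1)$ gives $d=3$, $\beta=(2,1)$,
$\kappa=(8,5,5,3,3,1,1)$ and $\mu=(7,4,4,3,3,3,1,1)$.

\begin{thrm}\label{thm:main}
Let $\la$ be a partition with $\la_3\ge4$, and let $\nu,\beta,\kappa,\mu$ be as
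above. The Littlewood--Richardson coefficient $c^\kappa_{\nu\beta}$ is positive,
and
\[
\langle G_\la[X;q,0],\,s_\mu\rangle\equiv
-c^\kappa_{\nu\beta}\,q^{|\beta|+1}\pmod{q^{|\beta|+2}}.
\]
Hence $G_\la$ is not Schur positive, and Conjecture~\ref{conj:BHIR} fails for
every $n\ge12$.
\end{thrm}

\begin{proof}
Let $\bar\beta=(\beta_2,\beta_3,\ldots)$, and let $\bar\kappa$ be the partition
whose parts are those of $\nu$ together with those of $\bar\beta$. The Schur
function $s_{\bar\kappa}$ occurs in $s_\nu s_{\bar\beta}$, so $s_{\bar\beta}$
occurs in $s_{\bar\kappa/\nu}$. The cells added to the first row share no row or
column with $\bar\kappa/\nu$. Therefore
$s_{\kappa/\nu}=h_{\beta_1}s_{\bar\kappa/\nu}$, and this contains $s_\beta$ by
the Pieri rule. Thus $c^\kappa_{\nu\beta}>0$.

Write $m=|\beta|=N_d(\la)$ and $f=s_\la[X/(1-q)]$. We examine the terms
$q^k\langle\Hop_0^kf,s_\mu\rangle$ of \eqref{eq:series} modulo $q^{m+2}$. Note
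that $\mu_j\le d$ for $j>d$, so $N_d(\mu)=0$.

\smallskip
\emph{The term $k=0$.} The partition $\mu$ misses the $m$ cells of $\la/\nu$. It
also misses the last cell of $\la$ in each of the rows $2,\ldots,d$. Since
$d\ge3$, Lemma~\ref{lem:order} shows that $q^{m+2}$ divides
$\langle f,s_\mu\rangle$.

\smallskip
\emph{The terms $k\ge2$.} Any partition $\rho$ misses at least $m-N_d(\rho)$
cells of $\la$. By Lemma~\ref{lem:order}, $f$ therefore belongs to the module $U$
of Lemma~\ref{lem:filtration}, and so does $\Hop_0^kf$. As $N_d(\mu)=0$, the
coefficient $\langle\Hop_0^kf,s_\mu\rangle$ is divisible by $q^m$. After
multiplication by $q^k$ it vanishes modulo $q^{m+2}$.

\smallskip
\emph{The term $k=1$.} Put
\[
r_i=\mu_i-i+1,\qquad
\rho^{(i)}=(\mu_1+1,\ldots,\mu_{i-1}+1,\ \mu_{i+1},\mu_{i+2},\ldots).
\]
By \eqref{eq:straighten}, the pairs $(r,\rho)$ with $\Sop_rs_\rho=\pm s_\mu$ are
the pairs $(r_i,\rho^{(i)})$. The $r_i$ decrease strictly and $r_{d+1}=0$. So
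\eqref{eq:HS} gives
\begin{equation}\label{eq:kone}
\langle\Hop_0f,s_\mu\rangle=\sum_{i=1}^{d+1}(-1)^{i-1}q^{r_i}\,
\langle f,\,h_{r_i}s_{\rho^{(i)}}\rangle .
\end{equation}

Let $i\le d$. For $j\ge d$ we have $\rho^{(i)}_j=\mu_{j+1}\le d$. So $\rho^{(i)}$
misses the $m$ cells of $\la/\nu$, and it also misses the cell $(d,d+1)$ of
$\la$. A partition obtained from $\rho^{(i)}$ by adding $r_i$ cells still misses
at least $m+1-r_i$ cells of $\la$. By Lemma~\ref{lem:order}, the $i$th term of
\eqref{eq:kone} is divisible by $q^{m+1}$.

For $i=d+1$ we have $\rho^{(i)}=\kappa$, and the sign is $(-1)^d=-1$. Since
$\la\cap\kappa=\nu$, Lemma~\ref{lem:order} gives
\[
\langle f,s_\kappa\rangle\equiv\langle s_\beta,s_{\kappa/\nu}\rangle\,q^m
=c^\kappa_{\nu\beta}\,q^m\pmod{q^{m+1}}.
\]
Hence $q\langle\Hop_0f,s_\mu\rangle\equiv-c^\kappa_{\nu\beta}\,q^{m+1}$ modulo
$q^{m+2}$.

\smallskip
The factors $(q;q)_\infty/(q;q)_k$ in \eqref{eq:series} have constant term $1$,
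so the three cases together prove the congruence.
\end{proof}

A partition of $n$ with $\la_3\le3$ is determined by its first two rows and its
first three columns, so there are at most $(n+1)^5$ of them. The proportion of
partitions $\la\vdash n$ for which $G_\la$ is Schur positive therefore tends to
zero.

The same calculation rules out three variants of the conjecture.

\begin{thrm}\label{thm:more}
\mbox{}
\begin{enumerate}
\item For $n\ge12$, the coefficient of $m_{(n-8,4,4)}[Y]$ in $\nabla_*e_n$ is not
Schur positive in $X$.
\item For $n\ge12$, the function $\nabla_*\omega p_n$ is not Schur positive.
\item For $k\ge2$ and $n\ge6$, the coefficient of
\[
m_{(3,3,1^{n-6})}[X]\;m_{(n-3,3)}[Y_1]\;m_{(n-1,1)}[Y_2]\;
m_{(n)}[Y_3]\cdots m_{(n)}[Y_k]
\]
in $\nabla_*^ke_n$ has constant term $-1$.
\end{enumerate}
\end{thrm}

\begin{proof}
We have $\sum_\la s_\la[X]s_\la[Y]=\sum_\la h_\la[X]m_\la[Y]$. So the coefficient
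of $m_\la[Y]$ in $\omega\nabla_*e_n$ is given to first order by
Corollary~\ref{cor:first}, with $h_\la$ in place of $s_\la$.

(1) Let $\la=(n-8,4,4)$ and $\mu=(n-9,3,3,3)$. Every Schur function in $h_\la$
has at most three rows, so $s_\mu$ occurs in neither $h_\la$ nor
$e_1e_1^\perp h_\la$. By \eqref{eq:straighten}, the only $\rho$ with
$\Sop_0s_\rho=\pm s_\mu$ is $\la$, and the sign is negative. The coefficient of
$s_\mu$ thus begins with $-q-t$.

(2) By \eqref{eq:en} and \eqref{eq:D0},
$(1-\Dop_0)\nabla_*\omega p_n=(1-q^n)(1-t^n)\nabla_*e_n$. In degree $n$, the
determinant of $1-\Hop_0$ is $\prod_{\rho\vdash n}(1-q^{\rho_1})$, a unit of
$\ZZ[[q]]$. Setting $t=0$ and then $q=0$, we find that the coefficient of
$s_\la[Y]$ in $\omega\nabla_*\omega p_n$ becomes $(1-\Sop_0)^{-1}s_\la$. In
positive degree, $\Sop_0$ either kills a Schur function or increases its number
of rows by one. So $(1-\Sop_0)^{-1}s_\la$ is the finite sum
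$\sum_j\Sop_0^js_\la$, and its terms do not cancel. With $\la$ and $\mu$ as in
(1), the term $j=1$ is $-s_\mu$.

(3) Extracting the stated coefficients in $Y_2,\ldots,Y_k$ gives
$\Delta_{e_1}\nabla_*e_n$. Since $\Delta_{e_1}=(1-\Dop_0)/M$, the constant term
in question is
\[
\big\langle(1-\Sop_0)\,h_{(n-3,3)},\ e_{(3,3,1^{n-6})}\big\rangle .
\]
Now $h_{(n-3,3)}=s_{(n)}+s_{(n-1,1)}+s_{(n-2,2)}+s_{(n-3,3)}$, and
\eqref{eq:straighten} gives
\[
\Sop_0h_{(n-3,3)}=-s_{(n-1,1)}-s_{(n-2,1,1)}+s_{(n-4,2,2)}.
\]
A Schur function $s_\rho$ occurs in $e_{(3,3,1^{n-6})}$ only if $\rho$ is
dominated by $(n-4,2,2)$, which forces $\rho_1+\rho_2\le n-2$. Among the terms
above only $s_{(n-4,2,2)}$ qualifies, and it occurs once. The scalar product is
therefore $-1$.
\end{proof}

\begin{remark}
Let $Z_n$ be the Hilbert scheme of $n$ points in the plane supported at the
origin, and let $P$ be the Procesi bundle. The localization formula of
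\cite{Hai02} identifies \eqref{eq:super}, after $\omega$ is applied in one
alphabet, with the $S_n\times S_n$-equivariant bigraded Euler characteristic of
$P\otimes P^*$ on $Z_n$. So Theorem~\ref{thm:main} implies that for every
$n\ge12$ there is an odd $i$ with $H^i(Z_n,P\otimes P^*)\ne0$. By contrast,
$H^i(Z_n,P)=0$ for all $i>0$ \cite{Hai02}.
\end{remark}

\begin{remark}
We leave two questions open. The first is whether $G_\la$ is Schur positive
whenever $\la_3\le3$, which would make Theorem~\ref{thm:main} sharp. The second
is the conjecture of \cite{IR24} with $t$ as an indeterminate, since
Corollary~\ref{cor:epos} only gives coefficients in $\NN[u,t,1-t]$.
\end{remark}

\begin{thebibliography}{BGLQZ26}

\bibitem[BGLQZ26]{BGLQZ26}
H.~Bai, F.~Gu, Z.~Lin, D.~Qiu and M.~Zhang,
\emph{A proof of the Theta conjecture}, arXiv:2611.12451.

\bibitem[BGHT99]{BGHT99}
F.~Bergeron, A.~M. Garsia, M.~Haiman and G.~Tesler,
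\emph{Identities and positivity conjectures for some remarkable operators in the
theory of symmetric functions}, Methods Appl. Anal. \textbf{6} (1999).

\bibitem[BHIR]{BHIR}
F.~Bergeron, J.~Haglund, A.~Iraci and M.~Romero,
\emph{The super nabla operator}, arXiv:2303.00560.

\bibitem[BHMPS23]{BHMPS23}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~H. Seelinger,
\emph{A proof of the Extended Delta Conjecture}, Forum Math. Pi \textbf{11}
(2023), e6.

\bibitem[CGM20]{CGM20}
E.~Carlsson, E.~Gorsky and A.~Mellit,
\emph{The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes},
Math. Ann. \textbf{376} (2020).

\bibitem[CM18]{CM18}
E.~Carlsson and A.~Mellit,
\emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[DIIP26]{DIIP26}
M.~D'Adderio, G.~Interdonato, A.~Iraci and R.~Pagaria,
\emph{Leaving the Hall: explicit formulas for Negu\c t operators},
arXiv:2608.14836.

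\bibitem[DM22]{DM22}
M.~D'Adderio and A.~Mellit,
\emph{A proof of the compositional Delta conjecture}, Adv. Math. \textbf{402}
(2022), 108342.

\bibitem[ELW10]{ELW10}
E.~Egge, N.~A. Loehr and G.~S. Warrington,
\emph{From quasisymmetric expansions to Schur expansions via a modified inverse
Kostka matrix}, European J. Combin. \textbf{31} (2010).

\bibitem[GH96]{GH96}
A.~M. Garsia and M.~Haiman,
\emph{A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion},
J. Algebraic Combin. \textbf{5} (1996).

\bibitem[GHT99]{GHT99}
A.~M. Garsia, M.~Haiman and G.~Tesler,
\emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients},
S\'em. Lothar. Combin. \textbf{42} (1999).

\bibitem[GKQZ26]{GKQZ26}
F.~Gu, M.~Kang, D.~Qiu and M.~Zhang,
\emph{The nabla operator, Hall--Littlewood polynomials and LLT polynomials},
arXiv:2610.16756.

\bibitem[Hag08]{Hag08}
J.~Haglund,
\emph{The $q,t$-Catalan numbers and the space of diagonal harmonics},
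University Lecture Series 41, Amer. Math. Soc., 2008.

\bibitem[HMZ12]{HMZ12}
J.~Haglund, J.~Morse and M.~Zabrocki,
\emph{A compositional shuffle conjecture specifying touch points of the Dyck
path}, Canad. J. Math. \textbf{64} (2012).

\bibitem[Hai02]{Hai02}
M.~Haiman,
\emph{Vanishing theorems and character formulas for the Hilbert scheme of points
in the plane}, Invent. Math. \textbf{149} (2002).

\bibitem[IR24]{IR24}
A.~Iraci and M.~Romero,
\emph{Delta and Theta operator expansions}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[Mac95]{Mac95}
I.~G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, second edition,
Oxford University Press, 1995.

\bibitem[NS15]{NS15}
M.~Nazarov and E.~Sklyanin,
\emph{Lax operator for Macdonald symmetric functions},
Lett. Math. Phys. \textbf{105} (2015).

\bibitem[Neg14]{Neg14}
A.~Negu\c t,
\emph{The shuffle algebra revisited}, Int. Math. Res. Not. (2014).

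\bibitem[QZ26]{QZ26}
D.~Qiu and M.~Zhang,
\emph{The Schur positivity of $\nabla m_\mu$}, arXiv:2607.00940.

\bibitem[Sta99]{Sta99}
R.~P. Stanley,
\emph{Enumerative combinatorics, vol.~2}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
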